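\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rf}{\mathrm{f}}

\title[Global control of loaded geometrically exact beams]{Global exact controllability and finite-time boundary stabilization for geometrically exact beams under external loads}
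\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a geometrically exact shearable beam which is clamped at one end, actuated at the other, and subject to external loads such as gravity. Let $T_*$ be the time that the slowest wave needs to cross the beam twice. We prove that any state with bounded velocities and strains can be steered exactly to any other in time $T_*$, and that no shorter time suffices. We then construct a time-invariant dynamic boundary feedback which brings the beam, in the same time $T_*$ and from every initial state, onto any prescribed steady state or motion, stable or not. The closed loop is stable and tolerates small disturbances. No smallness is assumed on the data, the target or the loads. The proofs rest on showing that this nonlinear system is globally flat: its motions are freely parametrized by the reaction at the clamp. The main difficulty is the quadratic nonlinearity, which couples waves of different speeds.
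\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Robot arms, slender wings and wind turbine blades undergo deflections comparable to their length. The standard model for such structures is the \emph{geometrically exact beam} (GEB) of Reissner \cite{Reissner} and Simo \cite{Simo}. Written in terms of velocities and strains, it becomes the \emph{intrinsic} model (IGEB) of Hodges \cite{Hodges}, a hyperbolic system of twelve equations with a quadratic nonlinearity.

Rodriguez and Leugering \cite{RL} proved that a damper at one end makes the undeformed state of an unloaded beam locally exponentially stable. They raised the problem of including gravity and other external loads, and observed that even the description of the steady states is then unclear. Loads do change the nature of the problem. The shape to be held is a strongly deformed equilibrium, which may be unstable. Several equilibria may coexist, as for a column buckling under its own weight. A damper vanishes on all of them, so it cannot make any one of them globally attractive.

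We therefore ask which states of a loaded beam can be reached from one end, how fast, and whether this can be done by feedback. We answer these questions for data of any size. Every state can be reached from every other, in the same time as for a linear system, and a time-invariant feedback stabilizes any steady state or motion globally in that time.

\subsection{The models}

For $u\in\R^3$ we write $\widehat u$ for the matrix of $u\times\cdot\,$, and $\mathrm{vec}(\widehat u)=u$. For $u=(u_1,u_2)\in\R^3\times\R^3$ we set
\[
\widetilde u=\begin{bmatrix}\widehat u_2&u_1\\0&0\end{bmatrix}\in\R^{4\times4},
\qquad
\ad_u=\begin{bmatrix}\widehat u_2&\widehat u_1\\0&\widehat u_2\end{bmatrix}\in\R^{6\times6}.
\]
The commutator of $\widetilde u$ and $\widetilde w$ is $(\ad_uw)^\sim$. In particular $\ad_uw=-\ad_wu$.

\subsubsection*{The GEB model}
The beam has length $\ell$. The unknowns are the position $\bp(x,t)\in\R^3$ of the centerline and the orientation $\bR(x,t)\in\mathrm{SO}(3)$ of the cross sections. We collect them in the \emph{pose} $\bg=\left[\begin{smallmatrix}\bR&\bp\\0&1\end{smallmatrix}\right]\in\mathrm{SE}(3)$. The velocities $v$, strains $s$, and internal forces and moments $z$, all expressed in the body-attached basis, are
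\begin{equation}\label{eq:vs}
v=\begin{bmatrix}\bR^\intercal\partial_t\bp\\ \mathrm{vec}(\bR^\intercal\partial_t\bR)\end{bmatrix},\qquad
s=\begin{bmatrix}\bR^\intercal\partial_x\bp\\ \mathrm{vec}(\bR^\intercal\partial_x\bR)\end{bmatrix}-\bar s,\qquad z=\bC^{-1}s .
\end{equation}
Here $\bar s=(e_1,\Upsilon_c)$, where $e_1=(1,0,0)^\intercal$ and $\Upsilon_c(x)$ is the curvature before deformation, and $\bC(x)$ is the flexibility matrix. With the mass matrix $\bM(x)$ and $\bar\bR=\diag(\bR,\bR)$, the model reads
\begin{equation}\label{eq:GEB}
\begin{cases}
\begin{bmatrix}\partial_t&0\\ \widehat{\partial_t\bp}&\partial_t\end{bmatrix}(\bar\bR\bM v)
=\begin{bmatrix}\partial_x&0\\ \widehat{\partial_x\bp}&\partial_x\end{bmatrix}(\bar\bR z)+\bar\bR f(x,\bg,v,s),\\[10pt]
\bg(\ell,t)=\bg_\ell,\qquad -z(0,t)=h(t).
\end{cases}
\end{equation}
The pose $\bg_\ell$ of the clamp is fixed, $h(t)\in\R^6$ is the control, and $f$ contains the external forces and moments. We assume the following throughout.
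\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The matrices $\bM,\bC\in C^1([0,\ell];\R^{6\times6})$ are symmetric and positive definite, and $\Upsilon_c$ is continuous. Let $0<c_1\le\dots\le c_6$ be the wave speeds, that is, the square roots of the eigenvalues of $(\bM\bC)^{-1}$. Each difference $c_i-c_j$ vanishes either identically or nowhere.
\item\label{A2} The load $f\colon[0,\ell]\times\mathrm{SE}(3)\times\R^{12}\to\R^6$ is continuous. It is Lipschitz in $(\bg,v,s)$ on bounded sets, uniformly in $x$, and $|f|\le K(1+|\bp|+|v|+|s|)$ for some $K$.
\end{enumerate}
Assumption \ref{A1} holds whenever $\bM$ and $\bC$ are constant, with any anisotropy and any initial curvature. It thus covers the beams of \cite{RL}. Assumption \ref{A2} allows gravity, dead and follower loads, elastic foundations, and linear damping of either sign, all of arbitrary strength.

\subsubsection*{The IGEB model}
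The transformation $\bg\mapsto y=(v,s)$ given by \eqref{eq:vs} leads to the system
\begin{equation}\label{eq:IGEB}
\begin{cases}
\bM\partial_tv-\partial_xz=\ad_v^\intercal\bM v-\ad_{s+\bar s}^\intercal z+f(x,\bg,y),\\
\partial_ts-\partial_xv=\ad_{s+\bar s}v,\\
v(\ell,t)=0,
\end{cases}
\end{equation}
in which the pose is recovered from the strains, at each time, by
\begin{equation}\label{eq:pose}
\partial_x\bg=\bg\,(s+\bar s)^\sim,\qquad \bg(\ell,t)=\bg_\ell .
\end{equation}

\begin{definition}
A \emph{state} is an element of $L^\infty(0,\ell;\R^{12})$. A \emph{motion} on a time interval $I$ is a solution $y$ of \eqref{eq:IGEB}--\eqref{eq:pose} in $(0,\ell)\times I$, in the sense of distributions, which is bounded on bounded sets. Its \emph{control} is $h=-z(0,\cdot)$ and its \emph{reaction} is $z(\ell,\cdot)$. A \emph{steady state} is a motion independent of $t$.
\end{definition}

We shall see in Section \ref{sec:riem} that these traces exist, and that a motion is determined by its initial state and its control. We shall also see that motions correspond exactly to the locally Lipschitz solutions of \eqref{eq:GEB}. A state is the same thing as a Lipschitz configuration attached to the clamp, together with a bounded velocity field. All the results below thus hold for both models.

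\subsection{Main results}

Set
\begin{equation}\label{eq:tau}
\sigma(x)=\int_0^x\frac{dx'}{c_1(x')},\qquad \tau=\sigma(\ell),\qquad T_*=2\tau .
\end{equation}

\begin{theorem}[Global flatness and controllability]\label{thm:control}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item For every $\phi\in L^\infty_{\mathrm{loc}}(\R;\R^6)$ there is exactly one motion on $\R$ with reaction $\phi$. Its state at time $t$ depends only on the restriction of $\phi$ to $(t-\tau,t+\tau)$. The steady states are in bijection with the constant reactions $\phi\in\R^6$.
\item Let $T\ge T_*$. For any two states $y^0,y^1$ there is a motion on $[0,T]$ with $y(\cdot,0)=y^0$ and $y(\cdot,T)=y^1$. Its control $h\in L^\infty(0,T;\R^6)$ satisfies
\[
\|h\|_{L^2(0,T)}\le C\big(1+\|y^0\|_{L^2(0,\ell)}+\|y^1\|_{L^2(0,\ell)}\big),
\]
with $C$ independent of $y^0$ and $y^1$.
\item Let $0<T<T_*$ and let $y^*$ be a steady state. There are states $y^0$, arbitrarily close to $y^*$ in $L^\infty$, which no motion on $[0,T]$ joins to $y^*$.
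\end{enumerate}
\end{theorem}

Let $n\le5$ be the number of indices $i$ with $c_i>c_1$. Our feedback has an internal state $\zeta(\cdot,t)\in L^\infty(0,\ell;\R^n)$ and a reference input $\nu(t)\in\R^6$. It has the form
\begin{equation}\label{eq:feedback}
\begin{cases}
h(t)=-\bZ v(0,t)+B_0\zeta(0,t)+\mathcal K_0\big(y(\cdot,t),\zeta(\cdot,t),\nu(t)\big),\\
\partial_t\zeta-\Lambda(x)\partial_x\zeta=\mathcal K_1\big(y(\cdot,t),\zeta(\cdot,t),\nu(t)\big),\\
\zeta(\ell,t)=B_\ell\,\nu(t).
\end{cases}
\end{equation}
The matrices $\bZ,B_0,B_\ell$ are constant, and $\Lambda$ is diagonal and positive. The maps $\mathcal K_0$ and $\mathcal K_1$ take values in $\R^6$ and $L^\infty(0,\ell;\R^n)$, and are Lipschitz on bounded subsets of $L^\infty\times L^\infty\times\R^6$. All of these are defined in Section \ref{sec:choice}, and depend only on the beam and the load.

By the closed loop with \emph{disturbance} $d=(d_1,d_2,d_3)$ we mean that $d_1(x,t)$ is added to the load, $d_2(t)$ is added to the control, and $\mathcal K_0,\mathcal K_1$ are evaluated at $y+d_3$ instead of $y$. We write $\|d\|_{I}$ for the essential supremum of $|d|$ over the times in $I$. Solutions $Y=(y,\zeta)$ are understood to be bounded on bounded sets.

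\begin{theorem}[Global stabilization in optimal time]\label{thm:feedback}
There is a feedback \eqref{eq:feedback} with the following properties.
\begin{enumerate}[label=\arabic*)]
\item For every $Y^0\in L^\infty(0,\ell;\R^{12+n})$ and $\nu\in L^\infty_{\mathrm{loc}}([0,\infty);\R^6)$, the closed loop \eqref{eq:IGEB}, \eqref{eq:pose}, \eqref{eq:feedback} has a unique solution on $[0,\infty)$ with $Y(\cdot,0)=Y^0$. It acts as a pure delay:
\[
z(\ell,t+\tau)=\nu(t)\qquad\text{for a.e. }t>0 .
\]
\item Let $y^*$ be any motion on $[0,\infty)$, and take $\nu(t)=z^*(\ell,t+\tau)$. There is $\zeta^*$ such that $Y^*=(y^*,\zeta^*)$ solves the closed loop, and every solution satisfies
\[
Y(\cdot,t)=Y^*(\cdot,t)\qquad\text{for all }t\ge T_* .
\]
If $y^*$ is a steady state, then $\nu$ and $\zeta^*$ are independent of $t$, so the closed loop is autonomous.
\item Suppose in addition that $y^*$ is bounded. For every $\varrho>0$ there are $\delta,C>0$ with the following property. If $\|Y^0\|_{L^\infty}\le\varrho$ and $\|d\|_{(0,\infty)}\le\delta$, the closed loop with disturbance $d$ has a unique global solution, and
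\[
\|(Y-Y^*)(\cdot,t)\|_{L^\infty}\le
\begin{cases}
C\|Y^0-Y^*(\cdot,0)\|_{L^\infty}+C\|d\|_{(0,t)}&\text{if }t<T_*,\\
C\|d\|_{(t-T_*,t)}&\text{if }t\ge T_* .
\end{cases}
\]
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:control} 3), no feedback has a shorter settling time, even locally.

\subsubsection*{Idea of the proof}
The quadratic terms of \eqref{eq:IGEB} have three algebraic properties. They conserve the energy. They also conserve a second positive quantity, which plays the role of the energy when $x$ is taken as the evolution variable. Finally, they do not couple waves travelling with the same velocity. As a result, the system can be solved for large data both forward in time and \emph{sidewise}, from the clamp to the controlled end. Theorem \ref{thm:control} follows from this.

The feedback predicts the motion up to the time at which the present control will affect it, and then solves sidewise from the desired reaction. The obstacle is that the six inputs travel at different speeds. Prescribing each of them at the clamp at its own arrival time gives a problem which is neither forward nor sidewise, and for which neither conserved quantity provides a bound. The variable $\zeta$ avoids this. It schedules the fast waves in advance, so that they reach the clamp together with the slowest ones. The closed loop then splits, along a single slow characteristic, into one forward and one sidewise problem (Figure \ref{fig}).

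\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (0,0)--(5,0)--(5,1.8)--cycle;
\draw[->] (0,0)--(5.7,0) node[right]{$x$};
\draw[->] (0,0)--(0,4.3) node[above]{$t$};
\draw (5,0)--(5,4.3);
\draw[thick] (0,0)--(5,1.8);
\draw[dashed] (5,1.8)--(0,3.6);
\node[below] at (0,0) {$0$};
\node[below] at (5,0) {$\ell$};
\node[right] at (5,1.8) {$\tau$};
\node[left] at (0,3.6) {$T_*$};
\node at (3.7,0.5) {\small $\Delta$: forward};
\node at (1.6,0.88) {\small $\Sigma$};
\node at (1.4,1.85) {\small sidewise};
\node at (3.3,3.4) {\small $y=y^*$};
\node[right] at (5,3.1) {\small $z(\ell,t)=\nu(t-\tau)$};
\end{tikzpicture}
\caption{A solution of the closed loop. The initial data determine it in $\Delta$. Above the dashed curve it depends only on $\nu$.}
\label{fig}
\end{figure}

\begin{remark}\label{rem:main}
The following complements are proved in Section \ref{sec:comments}.
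\begin{enumerate}[label=\arabic*)]
\item The state $y(\cdot,t)$ used in \eqref{eq:feedback} is determined by the pose and the control at $x=0$ during $(t-T_*,t)$.
\item Linear growth in \ref{A2} is sharp among powers. For the drag $f=-|v|^\varepsilon v$ with any $\varepsilon>0$, Theorem \ref{thm:control} 2) fails for every $T$.
\item For loads of arbitrary growth, such as quadratic aerodynamic forces, any bounded motion can still be stabilized locally in time $T_*$.
\end{enumerate}
\end{remark}

\subsection{Brief state of the art}

The published results known to us on boundary control of the GEB and IGEB models are local. The theorem of \cite{RL} was extended to general materials and star-shaped networks in \cite{Rod}, and its region of attraction was estimated in \cite{Artola}. Local controllability of nodal profiles is proved in \cite{LRW}. These works concern unloaded beams. Controllability by forces distributed along the whole beam is obtained in \cite{Thys}, where it is also noted that only local results are available for boundary controls. The inverse dynamics of the GEB model is treated numerically in \cite{SB}.

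Flatness was introduced in \cite{FLMR}. For the linear Timoshenko beam it has been used for motion planning \cite{WR} and for feedback design \cite{SGI}. Exchanging $x$ and $t$ to construct controls is classical; see \cite{Li} for small solutions of quasilinear systems. Sidewise energy estimates give global controllability of the one-dimensional wave equation with a slightly superlinear term $f(u)$ \cite{Zuazua}. For linear hyperbolic systems, the minimal time of exact controllability is found in \cite{HO}, and finite-time stabilization by backstepping in \cite{ADM,CHO}. Quasilinear systems without source terms are stabilized locally in finite time in \cite{CN}.

The result closest to Theorem \ref{thm:feedback} is that of Strecker, Aamo and Cantoni \cite{SAC}. They stabilize semilinear systems in minimum time when the nonlinearity is globally Lipschitz, which is not the case for \eqref{eq:IGEB}. The idea of predicting the state and solving back along the characteristic of the input comes from their work. Equalizing the transport times by a dynamic extension was proposed for linear systems by Gehring, Deutscher and Irscheid \cite{GDI}. Here a nonlinear extension of this kind is what makes large data accessible.

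The role of the absence of self-interaction in one-dimensional quadratic systems was discovered by Tartar \cite{Tartar}, and it is noted in \cite{RL} that the IGEB nonlinearity satisfies his condition. The bilinear estimate of Lemma \ref{lem:linear} is of a well-known type; see for instance \cite{WZ}. The conservation laws of rod dynamics, which underlie Lemma \ref{lem:structure}, are discussed in \cite{MD}.

\subsection{Notation}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm, and $\|\cdot\|_q$ for the $L^q$ norm of a function of one variable. The exponent $q$ always stands for either $2$ or $\infty$. Constants $C$ may depend on the beam, the load and the length of the time interval. Constants $C_\varrho$ may also depend on $\varrho$. The truncation $\pi_\varrho u=\min\{1,\varrho/|u|\}\,u$ is $1$-Lipschitz, and is applied to functions pointwise. A prime on a solution or a datum denotes a second solution or datum.

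\subsection{Outline}

In Section \ref{sec:riem} we diagonalize the system and study its nonlinearity. In Section \ref{sec:large} we solve the forward and sidewise problems. Theorems \ref{thm:control} and \ref{thm:feedback} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Riemann invariants and structure of the nonlinearity}\label{sec:riem}

\subsection{Transformation to Riemann invariants}

The symmetric matrix $\bM^{-1/2}\bC^{-1}\bM^{-1/2}$ is of class $C^1$, and its eigenvalues $c_i^2$ have constant multiplicity. Its eigenvalues and spectral projections are therefore $C^1$, and it has a $C^1$ orthonormal eigenbasis on $[0,\ell]$. This gives an invertible $U\in C^1([0,\ell];\R^{6\times6})$ with
\[
U^\intercal\bM U=I,\qquad U^\intercal\bC^{-1}U=D^2,\qquad D=\diag(c_1,\dots,c_6).
\]
Set $a=U^{-1}v$ and $b=U^{-1}s$, so that $\bM v=U^{-\intercal}a$ and $z=U^{-\intercal}D^2b$. The Riemann invariants are
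\[
r=(r_-,r_+),\qquad r_\pm=a\mp Db .
\]
Let $\bD=\diag(-D,D)=\diag(\lambda_1,\dots,\lambda_{12})$. Multiplying the two equations in \eqref{eq:IGEB} by $U^\intercal$ and $DU^{-1}$, we obtain the equivalent system
\begin{equation}\label{eq:diag}
\partial_tr+\bD\partial_xr=F(x,\bg,r),\qquad r_-(\ell,t)=-r_+(\ell,t),
\end{equation}
where $\bg$ is always given by \eqref{eq:pose}. Here $F=N(x,r)+H(x,\bg,r)$, with quadratic part
\[
N_\pm=U^\intercal Q_1\mp DU^{-1}Q_2,\qquad Q_1=\ad_v^\intercal\bM v-\ad_s^\intercal z,\qquad Q_2=\ad_sv .
\]
The remainder is $H=B(x)r+(U^\intercal f,U^\intercal f)$ for a continuous matrix $B$. With $P=U^{-\intercal}D$ we have $z=P(a-r_+)$. Hence
\begin{equation}\label{eq:bdry}
h=-\bZ v(0,\cdot)+P(0)r_+(0,\cdot),\qquad z(\ell,\cdot)=-P(\ell)r_+(\ell,\cdot),
\end{equation}
where $\bZ=P(0)U(0)^{-1}$.

We split $r_+=(r_\rs,r_\rf)\in\R^{6-n}\times\R^n$ into its \emph{slow} components, of speed $c_1$, and its \emph{fast} components. We split other vectors in the same way, and write $D=\diag(c_1I,D_\rf)$.

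Since $\bR$ is a rotation, \eqref{eq:pose} and Gronwall's lemma give
\begin{equation}\label{eq:pose_est}
\begin{aligned}
|\bp(x,t)|&\le C+C\int_x^\ell|r(\xi,t)|\,d\xi,\\
|(\bg-\bg')(x,t)|&\le C_\varrho\int_x^\ell|(r-r')(\xi,t)|\,d\xi\qquad\text{if }|r|,|r'|\le\varrho .
\end{aligned}
\end{equation}

\subsubsection*{Traces}
We use the following standard facts about an equation $\partial_tu+\mu\partial_xu=G$ with $\mu$ Lipschitz and $u,G$ bounded. They follow by taking the characteristics as coordinate lines, which is a bi-Lipschitz change of variables. The equation holds in the sense of distributions if and only if $u$ has a representative which is Lipschitz, with derivative $G$, along almost every characteristic. We always use this representative. It defines the trace of $u$ on any curve transversal to the characteristics. The map $t\mapsto u(\cdot,t)$ is continuous in $L^2_{\mathrm{loc}}$, and so is $x\mapsto u(x,\cdot)$ if $\mu$ does not vanish. Finally, the chain rule and Green's formula apply to $u^2$.

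\subsection{Structure of the nonlinearity}

\begin{lemma}\label{lem:structure}
For all $x\in[0,\ell]$ and $r\in\R^{12}$,
\[
\langle r,N(x,r)\rangle=0,\qquad\langle r,\bD^{-1}N(x,r)\rangle=0,\qquad
|N(x,r)|\le C\sum_{\lambda_j\ne\lambda_k}|r_jr_k| .
\]
\end{lemma}

\begin{proof}
From the definitions, and since $\ad_vv=\ad_ss=0$,
\begin{align*}
\tfrac12\langle r,N\rangle&=\langle v,Q_1\rangle+\langle z,Q_2\rangle=-\langle\ad_sv,z\rangle+\langle z,\ad_sv\rangle=0,\\
-\tfrac12\langle r,\bD^{-1}N\rangle&=\langle s,Q_1\rangle+\langle\bM v,Q_2\rangle=\langle\ad_vs+\ad_sv,\bM v\rangle=0 .
\end{align*}
Suppose that $\bD r=\lambda r$. Then $a=-\lambda b$ and $D^2b=\lambda^2b$, that is, $v=-\lambda s$ and $z=\lambda^2\bM s$. It follows that $Q_1=Q_2=0$. Thus the quadratic map $N(x,\cdot)$ vanishes on each eigenspace of the diagonal matrix $\bD$, and so contains no monomial $r_jr_k$ with $\lambda_j=\lambda_k$.
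\end{proof}

Bounded solutions of \eqref{eq:diag} consequently satisfy two balance laws without cubic terms:
\begin{align}
\partial_t|r|^2+\partial_x\langle r,\bD r\rangle&=\langle r,\tfrac{d\bD}{dx}r\rangle+2\langle r,H\rangle,\label{eq:law1}\\
\partial_t\langle r,\bD^{-1}r\rangle+\partial_x|r|^2&=2\langle r,\bD^{-1}H\rangle.\label{eq:law2}
\end{align}

\subsection{Uniqueness and link with the GEB model}

\begin{lemma}\label{lem:unique}
Two motions on $[0,T]$ with the same initial state and the same control coincide.
\end{lemma}

\begin{proof}
We have $\langle r-r',\bD(r-r')\rangle=-4\langle v-v',z-z'\rangle$, which vanishes at both ends. Both motions are bounded by some $\varrho$. By \eqref{eq:diag} and \eqref{eq:pose_est}, $\frac{d}{dt}\|r-r'\|_2^2\le C_\varrho\|r-r'\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:GEB}
The transformation \eqref{eq:vs} is a bijection from the locally Lipschitz solutions of \eqref{eq:GEB} onto the motions with control $h$. Its inverse is given by \eqref{eq:pose}. Moreover $\partial_t\bg(x,\cdot)=\bg\widetilde v(x,\cdot)$ for every $x\in[0,\ell]$.
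\end{lemma}

\begin{proof}
Put $\xi=s+\bar s$. Then \eqref{eq:vs} means that $\partial_t\bg=\bg\widetilde v$ and $\partial_x\bg=\bg\widetilde\xi$. Suppose that these relations hold with $\bg$ locally Lipschitz. The product rule applies to a Lipschitz function times a bounded one. It shows that the equality of the mixed derivatives of $\bg$ is the second equation of \eqref{eq:IGEB}. It also shows that the equation in \eqref{eq:GEB}, multiplied by $\bar\bR^\intercal$, is the first. The relation $\partial_t\bg(x,\cdot)=\bg\widetilde v(x,\cdot)$ then extends to every $x$ by continuity of the traces. At $x=\ell$ it gives $v(\ell,\cdot)=0$.

It remains to prove that $\partial_t\bg=\bg\widetilde v$ when $y$ is a motion and $\bg$ is defined by \eqref{eq:pose}. Let $\xi_\varepsilon,v_\varepsilon$ be mollifications in $t$. Let $\bg^\varepsilon$ solve \eqref{eq:pose} with $\xi_\varepsilon$ in place of $\xi$, and define $u^\varepsilon$ by $\partial_t\bg^\varepsilon=\bg^\varepsilon\widetilde{u^\varepsilon}$. Then
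\[
\partial_xu^\varepsilon=\partial_t\xi_\varepsilon-\ad_{\xi_\varepsilon}u^\varepsilon,\qquad
\partial_xv_\varepsilon=\partial_t\xi_\varepsilon-(\ad_\xi v)_\varepsilon ,
\]
and both functions vanish at $x=\ell$. Since $(\ad_\xi v)_\varepsilon-\ad_{\xi_\varepsilon}v_\varepsilon\to0$ in $L^1$, locally in time, Gronwall's lemma gives $u^\varepsilon\to v$ in the same sense. By \eqref{eq:pose_est}, $\bg^\varepsilon\to\bg$ locally uniformly. We conclude by passing to the limit.
\end{proof}

\section{The forward and sidewise problems for large data}\label{sec:large}

\subsection{A Cauchy problem on the line}

Both problems will be reduced to the following one. Let $\mu_1,\dots,\mu_{12}$ be bounded Lipschitz functions on $\R\times[0,T]$, and let $\mu$ be the diagonal matrix with these entries. We assume that each difference $\mu_j-\mu_k$ is either identically zero, in which case we write $j\sim k$, or bounded away from zero. Let $\mathcal X$ be the space of bounded functions in $C^0([0,T];L^2(\R;\R^{12}))$, and put $\|u\|_{q,t}=\sup_{t'\le t}\|u(\cdot,t')\|_q$.

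\begin{lemma}\label{lem:linear}
Let $u\in\mathcal X$ solve $\partial_tu+\mu\partial_xu=G$ with $G$ bounded. For $0\le t_0<t_1\le T$ set
\[
A_q=\|u(\cdot,t_0)\|_q+\int_{t_0}^{t_1}\|G(\cdot,t)\|_q\,dt .
\]
Then $\|u(\cdot,t_1)\|_q\le CA_q$. If $j\not\sim k$ and $x=\gamma(t)$ is any $k$-characteristic, then
\[
\|u_j(\gamma(\cdot),\cdot)\|_{L^q(t_0,t_1)}\le CA_q,\qquad
\|u_ju_k\|_{L^2(\R\times(t_0,t_1))}\le CA_2^2 .
\]
The constant depends only on $\mu$ and $T$.
\end{lemma}

\begin{proof}
Let $\gamma_j(t;\xi)$ be the $j$-characteristic with $\gamma_j(t_0;\xi)=\xi$. The maps $\gamma_j(t;\cdot)$ are uniformly bi-Lipschitz; let $\Xi_j(\cdot,t)$ be their inverses. Define
\[
\alpha_j(\xi)=|u_j(\xi,t_0)|+\int_{t_0}^{t_1}|G_j(\gamma_j(t;\xi),t)|\,dt .
\]
Then $|u_j|\le\alpha_j\circ\Xi_j$, and $\|\alpha_j\|_q\le CA_q$ by Minkowski's inequality. This gives the first bound. Since $|\mu_j-\mu_k|$ is bounded below, $t\mapsto\Xi_j(\gamma(t),t)$ is monotone and uniformly bi-Lipschitz. This gives the second. Finally, changing variables along the $k$-characteristics,
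\[
\iint|u_ju_k|^2\,dx\,dt\le C\int_\R\alpha_k(\xi)^2\int_{t_0}^{t_1}|u_j(\gamma_k(t;\xi),t)|^2\,dt\,d\xi\le CA_2^4 .\qedhere
\]
\end{proof}

Let $\mathcal N(x,t,\cdot)$ be a homogeneous quadratic map with measurable coefficients such that
\begin{equation}\label{eq:hypN}
\langle u,\mathcal N(x,t,u)\rangle=0,\qquad|\mathcal N(x,t,u)|\le K\sum_{j\not\sim k}|u_ju_k| .
\end{equation}
Let $\mathcal H$ be an operator from $\mathcal X$ into the measurable functions such that, for both values of $q$ and all $t$,
\begin{equation}\label{eq:hypH}
\begin{aligned}
\|\mathcal H[u]\|_{q,t}&\le K(1+\|u\|_{q,t}),\\
\|\mathcal H[u]-\mathcal H[u']\|_{q,t}&\le C_\varrho\|u-u'\|_{q,t}\qquad\text{if }|u|,|u'|\le\varrho .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:cauchy}
For every $u^0\in L^2\cap L^\infty(\R;\R^{12})$, the problem
\[
\partial_tu+\mu\partial_xu=\mathcal N(x,t,u)+\mathcal H[u],\qquad u(\cdot,0)=u^0,
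\]
has a unique solution in $\mathcal X$. With $C$ depending only on $\mu$, $K$ and $T$,
\begin{equation}\label{eq:apriori}
\|u\|_{2,T}\le C(1+\|u^0\|_2),\qquad
\|u\|_{\infty,T}\le e^{C(1+\|u^0\|_2^2)}(1+\|u^0\|_\infty).
\end{equation}
Two solutions bounded by $\varrho$ satisfy $\|u-u'\|_{q,T}\le C_\varrho\|(u-u')(\cdot,0)\|_q$.
\end{proposition}

\begin{proof}
The last assertion, and hence uniqueness, follows from Lemma \ref{lem:linear} and Gronwall's lemma. For existence, replace the right-hand side by
\[
G=\mathcal N(x,t,\pi_\varrho u)+\mathcal H[\pi_\varrho u].
\]
This is globally Lipschitz for the norms $\|\cdot\|_{q,t}$, so Picard iteration gives a solution $u\in\mathcal X$. It suffices to prove \eqref{eq:apriori} for it with $C$ independent of $\varrho$, since the truncation is then inactive for large $\varrho$. As $\mathcal N(x,t,\pi_\varrho u)$ is $\mathcal N(x,t,u)$ times a scalar in $[0,1]$, it still satisfies \eqref{eq:hypN}.

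\emph{Step 1: Energy.} By \eqref{eq:hypN} and \eqref{eq:hypH}, $\frac d{dt}\|u(\cdot,t)\|_2^2\le C(1+\|u\|_{2,t})^2$. Hence
\[
1+\|u\|_{2,T}\le E:=C(1+\|u^0\|_2).
\]

\emph{Step 2: The source on short intervals.} Let $\varepsilon\in(0,1)$, and let $[t_0,t_1]\subset[0,T]$ have length at most $\varepsilon E^{-2}$. Put $A(t)=\|u(\cdot,t_0)\|_2+\int_{t_0}^t\|G\|_2$. The Cauchy--Schwarz inequality in time and Lemma \ref{lem:linear} give
\[
A(t)\le E+K\varepsilon E+C\varepsilon^{1/2}E^{-1}A(t)^2,\qquad t_0\le t\le t_1 .
\]
The function $A$ is continuous and $A(t_0)\le E$. If $K\varepsilon+4C\varepsilon^{1/2}<1$, it cannot take the value $2E$. Thus $A(t_1)\le2E$.

\emph{Step 3: Pointwise bound.} Put $m(t)=1+\|u\|_{\infty,t}$, and let $\gamma$ be an $i$-characteristic. If $j\not\sim k$, then one of these two indices, say $j$, satisfies $j\not\sim i$. By Lemma \ref{lem:linear} and Step 2, for almost every $\gamma$,
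\[
\int_{t_0}^{t_1}|u_ju_k|(\gamma(t),t)\,dt\le m(t_1)\,(t_1-t_0)^{1/2}\,CA(t_1)\le C\varepsilon^{1/2}m(t_1).
\]
The integral of $|\mathcal H[\pi_\varrho u]|$ along $\gamma$ is at most $K\varepsilon\,m(t_1)$. Integrating each equation along its characteristics, we find
\[
m(t_1)\le\sqrt{12}\,m(t_0)+C\varepsilon^{1/2}m(t_1).
\]
We fix $\varepsilon$, depending only on $\mu,K,T$, so that also $C\varepsilon^{1/2}\le\frac12$. Then $m(t_1)\le7m(t_0)$. Covering $[0,T]$ by at most $1+TE^2/\varepsilon$ such intervals proves \eqref{eq:apriori}.
\end{proof}

We apply this in the domains
\begin{align*}
\Omega(t_1,t_2)&=\{0<x<\ell,\ t_1-\sigma(x)<t<t_2+\sigma(x)\},&&t_1\le t_2,\\
\Delta(t_2)&=\{0<x<\ell,\ 0<t<t_2+\sigma(x)\},&&t_2\ge0 .
\end{align*}
If one of them contains $(x,t)$, it contains $[x,\ell)\times\{t\}$. So \eqref{eq:pose}, and therefore \eqref{eq:diag}, make sense in each of them. We write $\Delta=\Delta(0)$. The upper side of this triangle is the slow characteristic $\Sigma=\{t=\sigma(x)\}$, and we regard traces on $\Sigma$ as functions of $x$.

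\subsection{The forward problem}

The fast characteristics enter $\Delta$ through $\Sigma$, so $r_\rf$ has to be prescribed there.

\begin{lemma}\label{lem:forward}
For every $X=(r^0,\zeta)\in L^\infty(0,\ell;\R^{12+n})$ there is a unique bounded solution of \eqref{eq:diag} in $\Delta$ with $r(\cdot,0)=r^0$ and $r_\rf|_\Sigma=\zeta$. It satisfies
\begin{equation}\label{eq:root}
\|r(\ell,\cdot)\|_{L^2(0,\tau)}\le C(1+\|X\|_2).
\end{equation}
If $\|X\|_\infty,\|X'\|_\infty\le\varrho$, then $|r|\le C_\varrho$ and
\begin{equation}\label{eq:lip_forward}
\big\|(r_--r_-')|_\Sigma\big\|_q+\big\|(\bg-\bg')|_\Sigma\big\|_\infty\le C_\varrho\|X-X'\|_q .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reflection.} Extend the $c_i$ to $[0,2\ell]$ evenly about $\ell$, and then to $\R$ by constants. Extend $\sigma$ by \eqref{eq:tau}. Define
\[
J(r_-,r_+)=-(r_+,r_-),\qquad(Su)(x,t)=Ju(2\ell-x,t).
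\]
The matrix $J$ is orthogonal, $J^2=I$ and $J\bD=-\bD J$. Hence $S$ commutes with $\partial_t+\bD\partial_x$. Let $\mathcal F[u]$ equal $F(x,\bg,u)$ in $\Delta$, with $\bg$ computed from $u|_\Delta$, and zero elsewhere. Consider
\begin{equation}\label{eq:doubled}
\partial_tu+\bD\partial_xu=\mathcal F[u]+S\mathcal F[Su]\qquad\text{in }\R\times(0,\tau).
\end{equation}
Its quadratic part satisfies \eqref{eq:hypN} by Lemma \ref{lem:structure}. The rest satisfies \eqref{eq:hypH} by \ref{A2} and \eqref{eq:pose_est}. The right-hand side vanishes outside
\[
\Delta^\sharp=\{0<t<\min(\sigma(x),2\tau-\sigma(x))\}.
\]
Every characteristic meets $\Delta^\sharp$ in a connected set, because $\sigma(x)\pm t$ are monotone along it.

We choose the initial datum as follows. On $(0,\ell)$ let $u^0=r^0$. For a fast index $i$ and $0<x<\ell$, the $i$-characteristic through $(x,\sigma(x))$ starts from a point $(\xi_i(x),0)$ with $\xi_i(x)<0$, and lies outside $\Delta^\sharp$ in between. The map $\xi_i$ is bi-Lipschitz. Set $u_i^0(\xi_i(x))=\zeta_i(x)$, and let all other values of $u^0$ on $(-\infty,0)$ be zero. For $x>\ell$, define $u^0$ by $Su^0=u^0$. The map $X\mapsto u^0$ is linear, and $\|u^0\|_q\le C\|X\|_q$.

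\emph{Step 2: Existence, uniqueness and Lipschitz bounds.} Let $u$ be the solution of \eqref{eq:doubled} given by Proposition \ref{prop:cauchy}. By uniqueness $Su=u$, so $u_-=-u_+$ at $x=\ell$. Thus $r=u|_\Delta$ solves our problem. Conversely, take any bounded solution in $\Delta$. Its reflection by $S$ is continuous along the characteristics across $x=\ell$, by the boundary condition. Outside $\Delta^\sharp$, continue each component as a constant along its characteristics, taking zero on those that miss $\Delta^\sharp$. This gives a solution of \eqref{eq:doubled} with datum $u^0$, which proves uniqueness.

The bound $|r|\le C_\varrho$ follows from \eqref{eq:apriori}. Proposition \ref{prop:cauchy} also gives $\|u-u'\|_{q,\tau}\le C_\varrho\|X-X'\|_q$, and the same bound then holds for the difference of the right-hand sides. Now \eqref{eq:lip_forward} follows from Lemma \ref{lem:linear}, applied to $u-u'$ on $\Sigma$, and from \eqref{eq:pose_est}.

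\emph{Step 3: The trace at the clamp.} Let $E=1+\|X\|_2$. By \eqref{eq:apriori}, the norms of $r$ and $H$ in $L^2(\Delta)$ are at most $CE$. Integrate \eqref{eq:law1} and \eqref{eq:law2} over $\Delta$. Since $\langle r,\bD r\rangle=0$ at $x=\ell$, we get
\begin{gather*}
\sum_i\int_0^\ell\Big(1-\frac{\lambda_i}{c_1}\Big)r_i^2\big|_\Sigma\,dx\le CE^2,\\
\int_0^\tau|r(\ell,t)|^2dt\le\sum_i\int_0^\ell\Big(\frac1{c_1}-\frac1{\lambda_i}\Big)r_i^2\big|_\Sigma\,dx+CE^2 .
\end{gather*}
The slow components do not appear in these sums, and the fast ones equal $\zeta$. In the first sum the coefficients of $r_-$ are at least $2$. So the first inequality gives $\|r_-|_\Sigma\|_2\le CE$, and the second gives \eqref{eq:root}.
\end{proof}

\subsection{The sidewise problem}

\begin{lemma}\label{lem:side}\leavevmode
\begin{enumerate}[label=\alph*)]
\item For every $w\in L^\infty(t_1-\tau,t_2+\tau;\R^6)$ there is a unique bounded solution of \eqref{eq:diag} in $\Omega(t_1,t_2)$ with $r_+(\ell,\cdot)=w$. It satisfies $\|r(0,\cdot)\|_{L^2(t_1,t_2)}\le C(1+\|w\|_2)$.
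\item For every $w\in L^\infty(0,t_2+\tau;\R^6)$ and $r_-^0\in L^\infty(0,\ell;\R^6)$ there is a unique bounded solution of \eqref{eq:diag} in $\Delta(t_2)$ with $r_+(\ell,\cdot)=w$ and $r_-(\cdot,0)=r_-^0$. If the data are bounded by $\varrho$, then $|r|\le C_\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the domain in question. Take $\ell-x\in[0,\ell]$ as the evolution variable and $t\in\R$ as the space variable, and consider
\begin{equation}\label{eq:side}
-\partial_xu-\bD^{-1}\partial_tu=-\mathbf 1_{\mathcal O}\,\bD^{-1}F(x,\bg,u).
\end{equation}
The speeds are $\mu_i=-1/\lambda_i$. The quadratic part satisfies \eqref{eq:hypN}, by the second and third properties in Lemma \ref{lem:structure}. The rest satisfies \eqref{eq:hypH}, by \ref{A2}, \eqref{eq:pose_est} and Minkowski's inequality. Here we use that the pose at $x$ involves only the values of $u$ between $x$ and $\ell$.

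Follow the characteristics as $x$ decreases. Since $|1/\lambda_i|\le1/c_1$, none of them enters $\mathcal O$ through a curved side. In case a) we therefore take $u(\ell,\cdot)=(-w,w)$, extended by zero. In case b) the characteristics of $r_-$, and no others, also enter through $t=0$. They come from points $(\ell,t)$ with $t<0$, and to these points we assign the corresponding values of $r_-^0$.

Proposition \ref{prop:cauchy} gives a solution of \eqref{eq:side}. Its restriction to $\mathcal O$ has the required properties. Uniqueness follows as in Lemma \ref{lem:forward}: every characteristic meets $\mathcal O$ in a connected set, so a bounded solution in $\mathcal O$ extends along the characteristics to a solution of \eqref{eq:side} with the same datum.
\end{proof}

\section{Proof of Theorem \ref{thm:control}}\label{sec:proof1}

By \eqref{eq:bdry}, prescribing the reaction $\phi$ amounts to prescribing $r_+(\ell,\cdot)=w$, where $w=-P(\ell)^{-1}\phi$.

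\subsubsection*{Step 1: Flatness}
Apply Lemma \ref{lem:side} a) in $\Omega(-k,k)$ for $k=1,2,\dots$. By uniqueness these solutions extend one another, and they define the only motion on $\R$ with $r_+(\ell,\cdot)=w$. The triangle $\Omega(t,t)$ contains $(0,\ell)\times\{t\}$. Uniqueness in this triangle shows that the state at time $t$ is determined by the restriction of $w$ to $(t-\tau,t+\tau)$. If $w$ is constant, the motion equals all its time translates, so it is a steady state. Conversely, a steady state has a constant reaction. This proves 1).

\subsubsection*{Step 2: Controllability}
We claim that any state $r^0$ is the trace at $t=0$ of a bounded solution in $\Omega(0,0)$. For $t>0$, use Lemma \ref{lem:forward} with $\zeta=0$. For $t<0$, note that the substitution $(v,s)(x,t)\mapsto(-v,s)(x,-t)$ preserves \eqref{eq:IGEB}, except that the load becomes $f(x,\bg,-v,s)$. This load also satisfies \ref{A2}, so Lemma \ref{lem:forward} applies again. The two solutions have the same trace at $t=0$, and together they form a solution in $\Omega(0,0)$.

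Let $w^0\in L^\infty(-\tau,\tau;\R^6)$ be the trace $r_+(\ell,\cdot)$ obtained in this way from $y^0$, and let $w^1$ be the one obtained from $y^1$. By \eqref{eq:root}, $\|w^j\|_2\le C(1+\|y^j\|_2)$. Since $T\ge2\tau$, we may define
\[
w(t)=\begin{cases}w^0(t)&\text{if }|t|<\tau,\\ w^1(t-T)&\text{if }|t-T|<\tau,\\0&\text{otherwise.}\end{cases}
\]
Consider the motion associated with $w$ in Step 1. By uniqueness in $\Omega(0,0)$ and $\Omega(T,T)$, its states at times $0$ and $T$ are $y^0$ and $y^1$. The bound on $h$ follows from Lemma \ref{lem:side} a) in $\Omega(0,T)$. This proves 2).

\subsubsection*{Step 3: Optimality of the time}
Let $T<T_*$, and let $r$ be a motion on $[0,T]$ which ends at the steady state $r^*$. We show that $r_\rs(\cdot,0)$ agrees almost everywhere with a continuous function on the interval $\{x\in(0,\ell)\colon\sigma(x)<T_*-T\}$.

A steady state solves an ordinary differential equation in $x$, so it is continuous. Extend $r$ to $u$ on $(0,2\ell)\times(0,T)$ by the reflection $S$ of Lemma \ref{lem:forward}. Then $u(\cdot,T)$ is continuous, including at $x=\ell$, by the boundary condition. Regarding the continuous function $\bg$ as given, we have
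\[
\partial_tu+\bD\partial_xu=G(x,t,u).
\]
The function $G$ is continuous for $x\ne\ell$. For bounded $u$ it is bounded, and Lipschitz in $u$ uniformly in $(x,t)$. For $0<\theta<T_*-T$, the slow characteristic $\gamma_\theta(t)=\sigma^{-1}(\theta+t)$ stays in $(0,2\ell)$ for $0\le t\le T$.

Let $u_j$ be a component of $u_-$ or $u_\rf$. Its trace on $\gamma_\theta$ depends continuously on $\theta$ in $L^2(0,T)$. To see this, extend $u_j$ to $\R\times(0,T)$ along its characteristics as before. Approximate its initial value and its source in $L^2$ by continuous functions of compact support. The corresponding solutions of the linear transport equation are continuous. By Lemma \ref{lem:linear}, their traces converge in $L^2(0,T)$, uniformly in $\theta$.

Let $\varrho$ be a bound for $|u|$. For each $\theta$, let $\psi_\theta$ solve
\[
\frac{d\psi_\theta}{dt}=G_\rs\big(\gamma_\theta(t),t,(u_-|_{\gamma_\theta},\pi_\varrho\psi_\theta,u_\rf|_{\gamma_\theta})\big),\qquad
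\psi_\theta(T)=u_\rs(\gamma_\theta(T),T).
\]
By Gronwall's lemma and dominated convergence, $\psi_\theta(0)$ is continuous in $\theta$. For almost every $\theta$, the restriction of $u_\rs$ to $\gamma_\theta$ solves the same problem. Hence $u_\rs(\sigma^{-1}(\theta),0)=\psi_\theta(0)$ almost everywhere, as claimed.

Now add to $r^*_\rs$ an arbitrarily small step function with a jump in the above interval. The resulting state cannot be joined to $r^*$ in time $T$. This proves 3).\qed

\section{Proof of Theorem \ref{thm:feedback}}\label{sec:proof2}

\subsection{Choice of the feedback}\label{sec:choice}

We use the state $X=(r,\zeta)$ and the input $\omega=-P(\ell)^{-1}\nu$, split as $\omega=(\omega_\rs,\omega_\rf)$. Let
\[
\Lambda=\big(c_1^{-1}I-D_\rf^{-1}\big)^{-1}.
\]
By \ref{A1}, this diagonal matrix is positive and of class $C^1$. Given $X\in L^\infty(0,\ell;\R^{12+n})$ and $\omega\in\R^6$, we proceed as follows.
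\begin{enumerate}[label=\arabic*)]
\item Solve the forward problem of Lemma \ref{lem:forward} with datum $X$. Let $\eta$ and $\bg_\Sigma$ be the traces of $r_-$ and $\bg$ on $\Sigma$.
\item Solve the ordinary differential equation
\begin{equation}\label{eq:psi}
c_1\frac{d\psi}{dx}=F_\rs\big(x,\bg_\Sigma,(\eta,\psi,\zeta)\big)\quad\text{in }(0,\ell),\qquad\psi(\ell)=\omega_\rs .
\end{equation}
\item Set
\[
k_0(X,\omega)=\psi(0),\qquad
k_1(X,\omega)=-\Lambda D_\rf^{-1}F_\rf\big(\cdot,\bg_\Sigma,(\eta,\psi,\zeta)\big).
\]
\end{enumerate}

\begin{lemma}\label{lem:k}
The maps $k_0,k_1$ are well defined. For arguments bounded by $\varrho$ in $L^\infty\times\R^6$, we have $|k_0|+\|k_1\|_\infty\le C_\varrho$ and
\begin{multline*}
|k_0(X,\omega)-k_0(X',\omega')|+\|k_1(X,\omega)-k_1(X',\omega')\|_q\\
\le C_\varrho\big(\|X-X'\|_q+|\omega-\omega'|\big).
\end{multline*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forward}, $\eta$ and $\bg_\Sigma$ are bounded by $C_\varrho$. By Lemma \ref{lem:structure}, $N$ contains no product of two slow components. So the right-hand side of \eqref{eq:psi} is at most $C_\varrho(1+|\psi|)$. Thus $\psi$ exists on $[0,\ell]$ and is bounded by $C_\varrho$. Gronwall's lemma then gives
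\[
\|\psi-\psi'\|_\infty\le C_\varrho\big(|\omega-\omega'|+\|\eta-\eta'\|_2+\|\zeta-\zeta'\|_2+\|\bg_\Sigma-\bg_\Sigma'\|_\infty\big),
\]
and we conclude by \eqref{eq:lip_forward}.
\end{proof}

We define the feedback \eqref{eq:feedback} by
\[
B_0\zeta=P(0)\begin{bmatrix}0\\ \zeta\end{bmatrix},\qquad
\mathcal K_0=P(0)\begin{bmatrix}k_0\\0\end{bmatrix},\qquad
\mathcal K_1=k_1,\qquad B_\ell\,\nu=\omega_\rf ,
\]
with $\bZ$ as in \eqref{eq:bdry}. In Riemann invariants the closed loop becomes
\begin{equation}\label{eq:closed}
\begin{cases}
\partial_tr+\bD\partial_xr=F(x,\bg,r)+d_1,\\
\partial_t\zeta-\Lambda\partial_x\zeta=k_1\big((r+d_3,\zeta),\omega\big),\\
r_+(0,t)=\big(k_0((r+d_3,\zeta),\omega),\ \zeta(0,t)\big)+d_2,\\
r_-(\ell,t)=-r_+(\ell,t),\qquad\zeta(\ell,t)=\omega_\rf(t).
\end{cases}
\end{equation}
The arguments of $k_0,k_1$ are taken at time $t$. We have kept the names of the disturbances, which are only multiplied by bounded matrices.

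\subsection{Strategy and proof}

We do not estimate solutions of \eqref{eq:closed} directly. The next lemma shows that every motion of the beam is a solution of the closed loop, for a suitable input. The one after it gives uniqueness and stability. It will then remain to construct a motion with the given data.

\begin{lemma}\label{lem:lift}
Let $r$ be a motion on $[0,\infty)$, and set
\begin{equation}\label{eq:lift}
\zeta(x,t)=r_\rf(x,t+\sigma(x)),\qquad\omega(t)=r_+(\ell,t+\tau).
\end{equation}
Then $(r,\zeta)$ solves \eqref{eq:closed} with input $\omega$ and $d=0$.
\end{lemma}

\begin{proof}
Let $\check r(x,t)=r(x,t+\sigma(x))$, and define $\check\bg$ in the same way. This change of variables turns \eqref{eq:diag} into
\begin{equation}\label{eq:slanted}
\Big(\frac1{\lambda_i}-\frac1{c_1}\Big)\partial_t\check r_i+\partial_x\check r_i=\frac1{\lambda_i}F_i(x,\check\bg,\check r).
\end{equation}
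It maps characteristics to characteristics, and so it preserves traces.

Fix $t\ge0$. The function $r(\cdot,t+\cdot)$ solves the forward problem in $\Delta$ with datum $X(t)=(r(\cdot,t),\zeta(\cdot,t))$. By uniqueness in Lemma \ref{lem:forward}, the traces computed by the feedback from $X(t)$ are
\[
\eta=\check r_-(\cdot,t),\qquad\bg_\Sigma=\check\bg(\cdot,t).
\]
For the slow components, \eqref{eq:slanted} contains no time derivative. It says that, for almost every $t$, the function $\check r_\rs(\cdot,t)$ solves \eqref{eq:psi} with $\omega=\omega(t)$. Hence $\psi=\check r_\rs(\cdot,t)$, and so
\[
k_0(X(t),\omega(t))=r_\rs(0,t),\qquad
k_1(X(t),\omega(t))=-\Lambda D_\rf^{-1}F_\rf(\cdot,\check\bg,\check r)(\cdot,t).
\]
For the fast components, \eqref{eq:slanted} multiplied by $-\Lambda$ is therefore the second equation of \eqref{eq:closed}. Finally, $\zeta(0,t)=r_\rf(0,t)$ and $\zeta(\ell,t)=\omega_\rf(t)$ by \eqref{eq:lift}.
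\end{proof}

The \emph{truncation of \eqref{eq:closed} at level $\varrho$} is obtained by applying $\pi_\varrho$ to $r$, to $r+d_3$ and to $\zeta$ in the arguments of $F$, $\bg$, $k_0$ and $k_1$. A solution for which these three functions are bounded by $\varrho$ solves both systems.

\begin{lemma}\label{lem:trunc}
Let $T,\varrho>0$ and $|\omega|\le\varrho$. For bounded initial data and bounded $d$, the truncated system has a unique bounded solution $X$ on $[0,T]$. If $X'$ is a bounded solution with the same $\omega$ and with $d=0$, then
\[
\|(X-X')(\cdot,t)\|_\infty\le C_\varrho\big(\|(X-X')(\cdot,0)\|_\infty+\|d\|_{(0,t)}\big),\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
Consider first the linear system $\partial_tX+\diag(\bD,-\Lambda)\partial_xX=G$, with boundary conditions
\[
\zeta(\ell,\cdot)=\beta_1,\qquad r_+(0,\cdot)=(0,\zeta(0,\cdot))+\beta_2,\qquad r_-(\ell,\cdot)=-r_+(\ell,\cdot).
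\]
It is solved along the characteristics, first for $\zeta$, then for $r_+$, then for $r_-$. At each stage, the state and the outgoing trace are bounded in $L^q$ by the initial value, the source and the incoming trace. With $\beta=(\beta_1,\beta_2)$ this gives
\begin{equation}\label{eq:cascade}
\|X(\cdot,t)\|_q\le C\Big(\|X(\cdot,0)\|_q+\int_0^t\|G\|_q+\|\beta\|_{L^q(0,t)}\Big).
\end{equation}

In the truncated system, $G(\cdot,t)$ and $\beta(t)$ are functions of $X(\cdot,t)$. By \eqref{eq:pose_est} and Lemma \ref{lem:k} they are uniformly bounded, $G$ is globally Lipschitz from $L^q$ to $L^q$, and $\beta$ is globally Lipschitz from $L^2$ to $\R^{n+6}$. By \eqref{eq:cascade} with $q=2$, Picard iteration converges in $C^0([0,T];L^2)$ to a unique solution. By \eqref{eq:cascade} with $q=\infty$, this solution is bounded.

Fix $t$, and let $e=\|(X-X')(\cdot,0)\|_\infty+\|d\|_{(0,t)}$. For $t'\le t$, \eqref{eq:cascade} gives
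\[
\|(X-X')(\cdot,t')\|_2^2\le C_\varrho e^2+C_\varrho\int_0^{t'}\|X-X'\|_2^2 .
\]
Hence $\|X-X'\|_2\le C_\varrho e$ on $[0,t]$, and therefore $|\beta-\beta'|\le C_\varrho e$ there. We insert this in \eqref{eq:cascade} with $q=\infty$ and apply Gronwall's lemma again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:feedback}]
On a bounded time interval, any two solutions solve the same truncated system if $\varrho$ is large. So uniqueness, with or without disturbance, follows from Lemma \ref{lem:trunc}.

\emph{Step 1: Existence.} Let $X^0=(r^0,\zeta^0)$ and $\omega$ be given. Let $r^\Delta$ be the solution of the forward problem with datum $X^0$, and define
\[
w(t)=r^\Delta_+(\ell,t)\quad\text{for }0<t<\tau,\qquad w(t)=\omega(t-\tau)\quad\text{for }t>\tau .
\]
Apply Lemma \ref{lem:side} b) with data $w$ and $r_-^0$, and let $t_2\to\infty$. We obtain a motion $r$ on $[0,\infty)$. By the uniqueness statement of that lemma with $t_2=0$, we have $r=r^\Delta$ in $\Delta$. In particular $r(\cdot,0)=r^0$ and $r_\rf|_\Sigma=\zeta^0$. Define $\zeta$ by \eqref{eq:lift}. By Lemma \ref{lem:lift}, $X=(r,\zeta)$ solves the closed loop with datum $X^0$ and input $\omega$. Since $r_+(\ell,t+\tau)=\omega(t)$, this proves 1).

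Lemmas \ref{lem:forward} and \ref{lem:side} b) also provide a number $m(\varrho)\ge\varrho$ such that
\begin{equation}\label{eq:nominal}
|X|\le m(\varrho)\ \text{ for }0\le t\le T_*,\qquad\text{whenever }|X^0|,|\omega|\le\varrho .
\end{equation}

\emph{Step 2: Convergence in time $T_*$.} Define $\zeta^*$ and $\omega$ from $r^*$ by \eqref{eq:lift}. They are independent of $t$ if $r^*$ is. By Lemma \ref{lem:lift}, $X^*=(r^*,\zeta^*)$ solves the closed loop. Any other solution with this input is the one built in Step 1, so $r_+(\ell,t)=r_+^*(\ell,t)$ for $t>\tau$. By Lemma \ref{lem:side} a), $r=r^*$ in $\Omega(2\tau,t_2)$ for every $t_2\ge2\tau$. Thus $r(\cdot,t)=r^*(\cdot,t)$ for $t\ge T_*$. By \eqref{eq:lift}, the same holds for $\zeta$. This proves 2).

\emph{Step 3: Stability and disturbances.} Increase $\varrho$ so that $|X^0|\le\varrho$, $|\omega|\le\varrho$ and $|X^*|\le\varrho-1$. Start at any time $t_0\ge0$ from a state bounded by $\varrho$, and let $\bar X$ be the undisturbed solution. The feedback is time-invariant, so \eqref{eq:nominal} and Step 2 give
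\[
|\bar X|\le m(\varrho)\ \text{ on }[t_0,t_0+T_*],\qquad\bar X(\cdot,t_0+T_*)=X^*(\cdot,t_0+T_*).
\]
Let $X$ solve the disturbed system, truncated at level $\varrho_1=m(\varrho)+2$, from the same state. Lemma \ref{lem:trunc} gives
\begin{equation}\label{eq:window}
\|(X-\bar X)(\cdot,t)\|_\infty\le C_\varrho\|d\|_{(t_0,t)},\qquad t_0\le t\le t_0+T_* .
\end{equation}
Choose $\delta\le1$ with $C_\varrho\delta\le1$. If $|d|\le\delta$, the truncation is then inactive, so $X$ solves \eqref{eq:closed}. Moreover $|X(\cdot,t_0+T_*)|\le\varrho$. Taking $t_0=0,T_*,2T_*,\dots$ in turn, we obtain a global solution bounded by $\varrho_1$.

For $t<T_*$, the estimate in 3) follows from \eqref{eq:window} with $t_0=0$, and from Lemma \ref{lem:trunc} applied to $\bar X$ and $X^*$. For $t\ge T_*$, we repeat the argument with $\varrho_1$ in place of $\varrho$, decreasing $\delta$ once more. Then \eqref{eq:window} with $t_0=t-T_*$ is the required estimate.
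\end{proof}

\subsection{Additional comments}\label{sec:comments}

We now justify Remark \ref{rem:main}.

\subsubsection*{Measurements at the controlled end}
Suppose that two motions on $[0,T_*]$ have the same control and the same pose at $x=0$. By Lemma \ref{lem:GEB} they have the same velocity there, so $r(0,\cdot)=r'(0,\cdot)$. Let $e(x)$ be the essential supremum of $|r-r'|+|\bg-\bg'|$ at $x$ over $\sigma(x)<t<T_*-\sigma(x)$. From any point of this triangle, the characteristics and the horizontal line reach $x=0$ without leaving it. Integrating \eqref{eq:diag} and \eqref{eq:pose} along them gives $e(x)\le C_\varrho\int_0^xe$, so $e=0$. The two motions thus agree at time $\tau$. By Lemma \ref{lem:unique}, they agree at time $T_*$.

\subsubsection*{Superlinear loads}
Let $f=-|v|^\varepsilon v$, and let $e=\frac12\langle v,\bM v\rangle+\frac12\langle s,z\rangle$ be the energy density. From \eqref{eq:IGEB} we get $\partial_te=\partial_x\langle v,z\rangle-|v|^{2+\varepsilon}$. Put $\theta=\frac{2+\varepsilon}{1+\varepsilon}<2$ and $k=\frac{2\theta}{2-\theta}$, so that $k-\theta=k\theta/2$. By Young's inequality,
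\begin{align*}
\frac d{dt}\int_0^\ell x^ke\,dx&=-\int_0^\ell\big(kx^{k-1}\langle v,z\rangle+x^k|v|^{2+\varepsilon}\big)dx\\
&\le C\int_0^\ell x^{k-\theta}|z|^\theta dx\le C\Big(1+\int_0^\ell x^ke\,dx\Big).
\end{align*}
The control does not appear. The states reachable from $y^0$ in time $T$ therefore have bounded weighted energy, and global controllability fails.

\subsubsection*{Aerodynamic loads}
Suppose that $f$ satisfies \ref{A2} except for the growth bound, and let $y^*$ be a bounded motion. Multiply $f$ by a smooth compactly supported function of $(\bp,y)$, equal to $1$ within distance $1$ of the range of $(\bp^*,y^*)$. Take the feedback associated with this modified load. By Theorem \ref{thm:feedback} 3) and \eqref{eq:pose_est}, solutions starting close to $Y^*(\cdot,0)$ remain where the two loads agree. They therefore solve the original equations, and they reach $Y^*$ at time $T_*$.

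\section{Conclusion and perspectives}

For a geometrically exact beam under loads of at most linear growth, neither the geometric nonlinearity nor the size of the motion restricts what can be done from one end. Every state is reachable in the time $T_*$ given by the wave speeds, at a cost which grows linearly with the data. Every steady state or motion is globally stabilized in that time by one feedback law, in which only the reference input depends on the target. We end with some questions that we have not settled.

\subsubsection*{The feedback}
Our controller is dynamic, unless all six speeds coincide. We do not know whether a static feedback can be global with settling time $T_*$. The controller also relies on the model, and the admissible size $\delta$ of the disturbances depends on the size of the initial state.

\subsubsection*{Aerodynamic forces}
Superlinear drag rules out reaching arbitrary states in a given time. It does not rule out reaching a given steady state from all initial data. Our stabilization result for such loads is only local.

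\subsubsection*{More general beams and networks}
When two wave speeds cross along the beam, the transversality used in Lemma \ref{lem:linear} is lost, and the optimal time may differ from $T_*$. For a tree of beams clamped at the root and actuated at the other ends, a natural candidate for a flat output consists of the reaction at the root and, at each joint, the forces and moments in all outgoing beams but one.

\end{document}
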